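\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bY}{{\mathbb Y}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\uzeta}{{\underline\zeta}}
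\newcommand{\uomega}{{\underline\omega}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\bn}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{[\![#1]\!]}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notations}
\numberwithin{equation}{section}

\title{Boundary amplification in semilinear geometric optics\\ without Nash--Moser iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Coulombel, Gu\`es and Williams on the amplification of wavetrains in weakly stable semilinear hyperbolic boundary problems. The theorem provides exact solutions on a time interval independent of the wavelength, and shows that they approach a geometric optics profile in $L^\infty$. The original proof uses a calculus of singular pseudodifferential operators, two Nash--Moser schemes and an approximate solution with two correctors. We need none of these.

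The linear estimate follows from the constant coefficient Kreiss estimate, Cramer's rule and an elementary commutator bound. It loses a derivative, but the estimate for the nonlinear problem closes nonetheless, so a frequency truncation yields exact solutions. Their boundary amplitudes form a Cauchy family, whose limit defines the profile. The argument also lowers the regularity required of the data.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{intro}

This paper concerns the response of a weakly stable hyperbolic boundary problem to a rapidly oscillating source on the boundary. If the source oscillates at a hyperbolic frequency $\beta$ where the uniform Lopatinskii condition fails, then data of size $\eps^2$ and wavelength $\eps$ create waves of size $\eps$. At that size the nonlinear terms influence the leading part of the solution.

Write $x=(x',x_d)=(t,y,x_d)$ for the points of $\overline\R^{d+1}_+=\{x_d\ge0\}$, and $\partial_0=\partial_t$. Let $B_1,\dots,B_d$ be real $N\times N$ matrices with $B_d$ invertible, and put
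\[
L(\partial)=\partial_d+\sum_{j=0}^{d-1}A_j\partial_j,\qquad A_j=B_d^{-1}B_j,\quad B_0=I .
\]
After division by $\eps$, the unknown $u=u_\eps$ satisfies
\begin{equation}\label{pb}
\begin{split}
&L(\partial)u+D(\eps u)u=0,\\
&\psi(\eps u)u=\eps\,G\Big(x',\frac{\beta\cdot x'}\eps\Big)\quad\text{on }x_d=0,\\
&u=0\quad\text{in }t<0 .
\end{split}
\end{equation}
Here $D$ and $\psi$ are smooth real matrices of sizes $N\times N$ and $p\times N$. The source $G(x',\theta)$ is real, $2\pi$-periodic in $\theta$, and zero for $t<0$. We set $D_0=D(0)$ and $B=\psi(0)$. There are two things to prove:

\smallskip
(1) the solution $u_\eps$ exists up to a time that does not depend on $\eps$;

(2) as $\eps\to0$, it is uniformly close to a sum of modulated plane waves.

\smallskip
Amplification was found through formal expansions by Majda and Rosales \cite{MR} and by Artola and Majda \cite{AM}. Coulombel and Gu\`es \cite{CG} justified it for linear problems. Both (1) and (2) are due to Coulombel, Gu\`es and Williams \cite{CGW}. Pulses were then treated in \cite{CW1}, and approximate solutions of quasilinear problems were built in \cite{CW2}. Other approaches to linear estimates for this class of problems can be found in \cite{W2,Cor}. We know of no proof of the theorem of \cite{CGW} other than the original one.

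That proof has four parts: a linear estimate based on the singular calculus of \cite{CGW2}, a Nash--Moser scheme for the exact solution, a second Nash--Moser scheme for the profiles, and an error analysis with two correctors. The proof below uses no result of \cite{CGW} or \cite{CGW2}. Apart from textbook analysis, it quotes only the constant coefficient theory recalled in Proposition \ref{kreiss}, which \cite{CGW} also uses. Borrowed ideas are credited in sections \ref{ideas1} and \ref{ideas2}.

\subsection{Assumptions}\label{assumptions}

Let $L_0(\tau,\xi)=\tau I+\sum_{j=1}^d\xi_jB_j$.

\begin{assumption}\label{A1}
For $\xi\in\R^d\setminus0$ we have $\det L_0(\tau,\xi)=\prod_{k=1}^q(\tau+\lambda_k(\xi))^{\nu_k}$, where $\lambda_1<\dots<\lambda_q$ are real, analytic and homogeneous of degree one. The kernel of $L_0(-\lambda_k(\xi),\xi)$ has dimension $\nu_k$.
\end{assumption}

\begin{assumption}\label{A2}
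The invertible matrix $B_d$ has $p$ positive eigenvalues, $1\le p\le N-1$, and $B$ has rank $p$.
\end{assumption}

For $\zeta=(\tau-i\gamma,\eta)\in\C\times\R^{d-1}$ define
\[
\cA(\zeta)=-i\Big((\tau-i\gamma)A_0+\sum_{j=1}^{d-1}\eta_jA_j\Big),\qquad
\Sigma=\{|\zeta|=1,\ \gamma\ge0\}.
\]
The hyperbolic region $\cH$ consists of the real $\zeta\neq0$ at which $\cA(\zeta)$ is diagonalizable with purely imaginary spectrum.

\begin{prop}[Kreiss \cite{K}, M\'etivier \cite{Met}; see also \cite{BS}]\label{kreiss}
Let Assumptions \ref{A1} and \ref{A2} hold.

(a) If $\gamma>0$, then $\cA(\zeta)$ has no purely imaginary eigenvalue, and its stable subspace $\E^-(\zeta)$ has dimension $p$. The bundle $\E^-$ extends continuously to $\{\gamma\ge0,\ \zeta\ne0\}$.

(b) Suppose $\uzeta\in\Sigma$ and $\ker B\cap\E^-(\uzeta)=\{0\}$. For $\zeta$ in a conic neighborhood of $\uzeta$ with $\gamma>0$, every $w\in H^1(\R_+;\C^N)$ satisfies
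\begin{equation}\label{kr}
\gamma|w|^2_{L^2}+|w(0)|^2\le C\big(\gamma^{-1}|w'-\cA(\zeta)w|^2_{L^2}+|Bw(0)|^2\big).
\end{equation}
\end{prop}

Part (b) is the inequality given by a Kreiss symmetrizer near $\uzeta$. Weak stability is expressed as follows.

\begin{assumption}\label{A3}
The set $\Upsilon=\{\zeta\in\Sigma:\ker B\cap\E^-(\zeta)\ne\{0\}\}$ is contained in $\cH$. Near each point of $\Upsilon$ in $\Sigma$, the space $\E^-(\zeta)$ has a smooth basis $\sE(\zeta)$ such that $|\det B\sE(\zeta)|\ge c_0\gamma$, with $c_0>0$.
\end{assumption}

\begin{assumption}\label{A4}
The frequency $\beta\in\R^d\setminus 0$ satisfies $\beta/|\beta|\in\Upsilon$.
\end{assumption}

In \cite{CGW} it is assumed that $B\sE(\zeta)$ equals ${\rm diag}(\gamma+i\sigma(\zeta),1,\dots,1)$ up to smooth invertible factors, with $\sigma$ real. For nonlinear boundary conditions, the same is assumed there of a family of perturbations of $B$ that includes $B$ itself. Either hypothesis implies Assumption \ref{A3}.

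The next two lemmas are classical; see \cite{Lax,Met,BRSZ,CG}. We include their proofs.

\begin{lem}\label{modes}
In a conic neighborhood of a point $\uzeta\in\cH$ we have
\[
\cA(\zeta)=\sum_{m=1}^M i\omega_m(\zeta)\Pi_m(\zeta),
\]
with distinct eigenvalues $i\omega_m$ and spectral projectors $\Pi_m$. The functions $\omega_m,\Pi_m$ are analytic in $(\tau-i\gamma,\eta)$, real for $\gamma=0$, and homogeneous of degrees $1$ and $0$. The indices split into the incoming set $\cI=\{\partial_\tau\omega_m<0\}$ and the outgoing set $\cO=\{\partial_\tau\omega_m>0\}$, and
\begin{equation}\label{signs}
\re i\omega_m\le-c_0\gamma\quad(m\in\cI),\qquad \re i\omega_m\ge c_0\gamma\quad(m\in\cO).
\end{equation}
Thus $\E^-$ is the range of $\Pi_\cI=\sum_{m\in\cI}\Pi_m$. Finally, with $\xi'=(\tau,\eta)$,
\begin{equation}\label{lax}
\Pi_mA_j\Pi_m=-(\partial_{\xi'_j}\omega_m)\,\Pi_m,\qquad 0\le j\le d-1 .
\end{equation}
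\end{lem}

\begin{proof}
Let $i\omega$ be an eigenvalue of $\cA(\uzeta)$, where $\uzeta=(\underline\tau,\underline\eta)$. Then $(\underline\eta,\omega)\neq0$, and $\underline\tau+\lambda_k(\underline\eta,\omega)=0$ for exactly one $k$. The eigenspace is $\ker L_0(\uzeta,\omega)$, of dimension $\nu_k$. The algebraic multiplicity is $\nu_k$ times the order of the root $\omega$, so the root is simple. The implicit function theorem gives $\omega_m$, with $\partial_\tau\omega_m=-1/\partial_{\xi_d}\lambda_k\ne0$.

The decomposition of $\cA$ holds for real $\zeta$ by Assumption \ref{A1}, and then for complex $\zeta$ by analyticity. Taylor expansion in $\gamma$ gives \eqref{signs}. For \eqref{lax}, differentiate $(\cA-i\omega_m)\Pi_m=0$ and multiply on the left by $\Pi_m$.
\end{proof}

\begin{lem}\label{lop}
Let $\uzeta\in\Upsilon$, and let $\sE_0$ be a real basis of $\E^-(\uzeta)$. Put $\sE=\Pi_\cI\sE_0$ and $\Delta=\det B\sE$.

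(a) In a conic neighborhood of $\uzeta$, one of the two functions $\pm|\zeta|\,\im\Delta(\zeta)$ is at least $c_0\gamma$.

(b) The space $\ker B\cap\E^-(\uzeta)$ is spanned by one real unit vector $e$. The annihilator of $B\,\E^-(\uzeta)$ is spanned by one real row vector $\ell$, and $\ell B\,\partial_\tau\Pi_\cI(\uzeta)\,e\ne0$.
\end{lem}

\begin{proof}
Assumption \ref{A3} gives $\partial_\gamma\Delta(\uzeta)\neq0$, and $\partial_\gamma\Delta=-i\partial_\tau\Delta$. Since $\Delta$ is real for $\gamma=0$, we have $\im\Delta=-\gamma\,\partial_\tau\Delta(\tau,\eta)+O(\gamma^2)$ on $\Sigma$. This proves (a).

By Jacobi's formula, ${\rm tr}\big({\rm adj}(B\sE_0)\,B\,\partial_\tau\Pi_\cI(\uzeta)\sE_0\big)=\partial_\tau\Delta(\uzeta)\neq0$. So the singular matrix $B\sE_0$ has nonzero adjugate, and its rank is $p-1$. Then $\sE_0\,{\rm adj}(B\sE_0)$ is a multiple of $e\ell$, and (b) follows.
\end{proof}

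\textbf{Phases.} Except in the proof of Proposition \ref{linear}, the symbols $\cI,\cO,e,\ell$ refer to the point $\beta$. We normalize $\ell$ by $\ell B\,\partial_\tau\Pi_\cI(\beta)e=1$, and we set
\[
\uomega_m=\omega_m(\beta),\qquad P_m=\Pi_m(\beta),\qquad P_\cO=\sum_{m\in\cO}P_m,\qquad \phi_m(x)=\beta\cdot x'+\uomega_mx_d .
\]
The range of $P_m$ is $\ker L_0(d\phi_m)$. We also use the matrix
\[
\Theta=-\sum_{j=0}^{d-1}\beta_jA_j=\sum_m\uomega_mP_m .
\]

\subsection{Main results}

Following \cite{JMR,W1,CGW}, we look for $u_\eps$ in the form $U_\eps(x,\beta\cdot x'/\eps)$, where $U_\eps(x,\theta)$ solves the singular system
\begin{equation}\label{sing}
\begin{split}
&\bL U+D(\eps U)U=0,\qquad \bL:=L(\partial)-\eps^{-1}\Theta\,\partial_\theta,\\
&\psi(\eps U)U=\eps G\quad\text{on }x_d=0,\\
&U=0\quad\text{in }t<0 .
\end{split}
\end{equation}
Let $\Omega=\overline\R^{d+1}_+\times\T$ and $b\Omega=\R^d\times\T$. A subscript $T$ denotes the part where $t<T$. The solution spaces are
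\[
E^j(\Omega_T)=C_b\big(\overline\R_+;H^j(b\Omega_T)\big)\cap L^2\big(\R_+;H^{j+1}(b\Omega_T)\big),
\]
where $\R_+$ carries the variable $x_d$.

\begin{theo}\label{main}
Let Assumptions \ref{A1}, \ref{A2}, \ref{A3} and \ref{A4} hold. Fix $T>0$ and an integer $s>\frac{d+1}2+2$. Suppose that $G\in H^{s+1}(b\Omega_T)$ vanishes for $t<0$ and has small enough norm.

(a) For every $\eps\in(0,1]$, the system \eqref{sing} has exactly one solution $U_\eps\in E^{s-1}(\Omega_T)$. Its norm is at most $C|G|_{H^{s+1}(b\Omega_T)}$, with $C$ independent of $\eps$. The function $u_\eps(x)=U_\eps(x,\beta\cdot x'/\eps)$ is a $C^1$ solution of \eqref{pb} for $t\le T$.

(b) There are real profiles $\sigma_m\in H^s(\Omega_T)$, $m\in\cI$, with values in $\ker L_0(d\phi_m)$ and mean zero in $\theta$, which solve the profile equations \eqref{prof} below and satisfy
\[
\lim_{\eps\to0}\Big|U_\eps-\sum_{m\in\cI}\sigma_m\Big(x,\theta+\frac{\uomega_mx_d}\eps\Big)\Big|_{E^{s-2}(\Omega_T)}=0 .
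\]
In particular, $u_\eps-\sum_{m\in\cI}\sigma_m(x,\phi_m/\eps)$ tends to $0$ in $L^\infty\big((-\infty,T]\times\overline\R^d_+\big)$.
\end{theo}

\begin{rem}
Let $[r]$ be the least integer greater than $r$, and put $s_0=[\frac{d+1}2]+3d+8$. The main theorem of \cite{CGW} assumes that $G$ lies in $H^{2s_0-[(d+1)/2]}$ and is small in $H^{s_0+2}$. For small $\eps$ it gives a unique $U_\eps\in E^{s_0-1}$, profiles in $H^{s_0-1}$, and convergence in $L^\infty$. Its refined form gives convergence in $E^{s_0-3}$. All of this is contained in the case $s=s_0$ of Theorem \ref{main}. As in \cite{CGW}, resonances are allowed and there is no small divisor condition.
\end{rem}

\subsection{Exact solutions and singular systems}\label{ideas1}

The linear estimate, Proposition \ref{linear}, loses one singular derivative $\Lambda\sim|\partial_{x'}+\beta\partial_\theta/\eps|$. Its proof follows the plan of Coulombel \cite{C1}, also used in \cite{CGW}. One diagonalizes the zero order term, gains a derivative on the outgoing modes, and spends it at the boundary. Two changes make a symbolic calculus unnecessary.

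First, we place the multiplier of order $-1$ in the diagonalization to the \emph{left} of the variable coefficient. The error terms then gain a factor $\Lambda^{-1}$ directly, and the compositions of type $(1,-1)$ that cause difficulty in \cite{CGW} do not arise. Second, we reduce the boundary condition to a scalar equation by Cramer's rule. The determinant is a polynomial in the boundary matrix whose coefficients are Fourier multipliers. It is real for $\gamma=0$, which is also the reason why the WR class of \cite{BRSZ} is open. In both steps we only have to commute a multiplier with a function.

For the nonlinear problem, apply a tangential derivative $\partial^\alpha$ to \eqref{sing}. The terms containing $\partial^\alpha U$ form the linearized operator. Every other term carries a factor $\eps$ and contains only derivatives of order less than $|\alpha|$. Since $\eps\Lambda$ costs one ordinary derivative, the estimate closes at order $|\alpha|$. The same count is standard for quasilinear symmetric systems \cite{Ma}; see \cite{Ho} for the general idea of avoiding Nash--Moser iteration in a related way.

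\subsection{The leading profile equations}\label{ideas2}

Let $Q(v,w)=(dD(0)v)w$ and $Q_b(v,w)=(d\psi(0)v)w$. Define
\begin{equation}\label{defX}
X_m=\partial_d-\nabla\omega_m(\beta)\cdot\nabla_{x'},\qquad
\cX=\sum_{m\in\cO,\,n\in\cI}\frac{\ell BP_m\big(\sum_{j=0}^{d-1}A_j\partial_j+D_0\big)P_ne}{\uomega_m-\uomega_n}.
\end{equation}
Differentiating $[\cA,\Pi_\cI]=0$ in $\tau$ gives $P_m\,\partial_\tau\Pi_\cI(\beta)P_n=P_mA_0P_n/(\uomega_m-\uomega_n)$ for $m\in\cO$ and $n\in\cI$. Since $\ell B=\ell BP_\cO$ and $e=\sum_{n\in\cI}P_ne$, the normalization of $\ell$ yields
\begin{equation}\label{formX}
\cX=\partial_t+\kappa\cdot\nabla_y+\kappa_0,\qquad \kappa\in\R^{d-1},\quad\kappa_0\in\R .
\end{equation}
Put $\kappa_1=\ell Q_b(e,e)$. For $m\in\cO$ and $n,n'\in\cI$, the resonances are the pairs in
\[
\cC_{mnn'}=\{(k,k')\in{\mathbb Z}^2:\ kk'(k+k')\ne0,\ \ k\phi_n+k'\phi_{n'}=(k+k')\phi_m\}.
\]
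Write $\sigma_{n,k}$ for the Fourier coefficients of $\sigma_n$. The profile equations involve the $\sigma_n$, a scalar boundary amplitude $a(x',\theta)$ of mean zero, and outgoing waves $\tau_m=P_m\tau_m$. All of these vanish for $t<0$, and
\begin{equation}\label{prof}
\begin{split}
&(a)\ (X_n+P_nD_0P_n)\sigma_n=0,\qquad \sigma_n|_{x_d=0}=a\,P_ne\qquad(n\in\cI),\\
&(b)\ (X_m+P_mD_0P_m)\tau_m=-\sum_{n,n'\in\cI}\ \sum_{\cC_{mnn'}}P_mQ(\sigma_{n,k},\sigma_{n',k'})\,e^{i(k+k')\theta}\qquad(m\in\cO),\\
&(c)\ \cX a+\kappa_1\partial_\theta(a^2)+\partial_\theta\sum_{m\in\cO}\ell B\tau_m|_{x_d=0}=\ell\,\partial_\theta G .
\end{split}
\end{equation}
This is the ``key subsystem'' of \cite{CGW}, in different notation.

We do not solve \eqref{prof} in advance. A change of unknown of the kind used in averaging theory \cite{JMR,Sch} shows that the trace of the exact solution satisfies the equation for $a$ up to $o(1)$. In a resonance, $|k|$ and $|k'|$ are comparable, so the derivative $\partial_\theta$ in (c) can be placed on the smoother factor. The equation for $a$ is therefore a semilinear perturbation of Burgers' equation. Coulombel and Williams \cite{CW2} proved the analogous fact for the Mach stem equation. An $L^2$ estimate then gives the existence of the profile and the convergence at the same time.

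\section{Exact oscillatory solutions on a fixed time interval}\label{exact}

\subsection{The basic estimate for the linearized singular system}

\begin{nota}\label{nota}
(a) We write $\bn h_j$ for the norm of $H^j(b\Omega)$ and $\|W\|_j$ for that of $L^2H^j=L^2(\R_+;H^j(b\Omega))$. The index $0$ is omitted. The trace on $x_d=0$ is $W(0)$, and $\partial^\alpha$ is a derivative in $(x',\theta)$.

(b) Let $\gamma\ge1$. To the mode $e^{i\xi'\cdot x'+ik\theta}$ we attach
\[
\xi=(\xi',k/\eps),\qquad (\tau,\eta)=\xi'+k\beta/\eps,\qquad \zeta=(\tau-i\gamma,\eta),\qquad\Lambda=|\zeta| .
\]
A function of $\xi$ or $\zeta$ is identified with the corresponding Fourier multiplier. Thus $e^{-\gamma t}\,\bL\,e^{\gamma t}=\partial_d-\cA$, and
\begin{equation}\label{cost}
\gamma\bn h\le\bn{\Lambda h}\le C\gamma\eps^{-1}\bn h_1 .
\end{equation}

(c) The algebra $\bW$ consists of the functions $c=c_\infty+\sum_k\int e^{i\xi'\cdot x'+ik\theta}\hat c(\xi',k)\,d\xi'$, with $c_\infty$ constant, for which
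\[
|c|_\bW=|c_\infty|+\sum_k\int(1+|\xi|)\,|\hat c(\xi',k)|\,d\xi'<\infty .
\]
This norm dominates the sup norm. Since $s-1>\frac{d+1}2+1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{wiener}
|c|_\bW\le C\eps^{-1}\bn c_{s-1}\qquad\text{for }c\in H^{s-1}(b\Omega).
\end{equation}

(d) Fix an even $\jmath\in C_c^\infty(\{|\xi|<1\})$ with $0\le\jmath\le1$ and $\jmath=1$ near $0$. The letter $J$ stands either for the identity or for $J_R=\jmath(\xi/R)$ with $R\ge\gamma$. In this subsection, constants do not depend on $\eps\in(0,1]$, $\gamma$ or $J$.
\end{nota}

Consider the linear problem
\begin{equation}\label{lin}
(\partial_d-\cA)W+JcW=F,\qquad (B+Jb)W(0)=g,
\end{equation}
where the matrices $b(x',\theta)$ and $c(x,\theta)$ are real and satisfy
\begin{equation}\label{hyp}
|b|_{L^\infty}\le\delta_0,\qquad |b|_\bW+\sup_{x_d}|c(x_d)|_\bW+|\partial_dc|_{L^\infty}\le K .
\end{equation}

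\begin{prop}[Linear estimate]\label{linear}
There is $\delta_0\in(0,1]$ with the following property. For each $K$ there are $\gamma_0(K)$ and $C_K$ such that, if \eqref{hyp} holds and $\gamma\ge\gamma_0(K)$, every solution of \eqref{lin} with $\|W\|_2+\|\partial_dW\|_1<\infty$ satisfies
\begin{equation}\label{est}
\gamma^{1/2}\|W\|+\bn{W(0)}\le C_K\big(\gamma^{-3/2}\|\Lambda F\|+\gamma^{-1}\bn{\Lambda g}\big).
\end{equation}
\end{prop}

\begin{proof}
Constants written $C$ do not depend on $K$. Set
\[
Z=\bn{W(0)}+\bn{\Lambda g}+\gamma^{-1/2}\|\Lambda F\| .
\]
Cover $\Sigma$ by finitely many open sets of two kinds. On a \emph{good} set, \eqref{kr} holds. A \emph{bad} set is a neighborhood of a point of $\Upsilon$ on which Lemmas \ref{modes} and \ref{lop}(a) apply. Take a smooth partition of unity subordinate to this covering, extended with homogeneity $0$. We shall prove that each member $\chi$ of the partition satisfies
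\begin{equation}\label{goal}
\bn{\chi W(0)}\le C\delta_0\bn{W(0)}+C_K\gamma^{-1}Z .
\end{equation}

\textbf{1. Estimates at fixed frequency.} On a bad set, multiply $w'-i\omega_mw$ by $\bar w$, integrate over $\R_+$, and use \eqref{signs}. This gives
\begin{align}
\gamma|w|^2_{L^2}&\le C\gamma^{-1}|w'-i\omega_mw|^2_{L^2}+C|w(0)|^2&&(m\in\cI),\label{inc}\\
\gamma|w|^2_{L^2}+|w(0)|^2&\le C\gamma^{-1}|w'-i\omega_mw|^2_{L^2}&&(m\in\cO).\label{out}
\end{align}
Hence, on good and bad sets alike, $\gamma|w|_{L^2}^2\le C\gamma^{-1}|w'-\cA w|_{L^2}^2+C|w(0)|^2$. Apply Plancherel's theorem and the bound $\|(\partial_d-\cA)W\|\le\|F\|+K\|W\|$. For large $\gamma$ we obtain
\begin{equation}\label{int}
\gamma^{1/2}\|W\|\le C\bn{W(0)}+C\gamma^{-3/2}\|\Lambda F\|\le CZ .
\end{equation}
If $\chi$ belongs to a good set, then \eqref{kr} gives
\[
\bn{\chi W(0)}\le C\big(\bn g+\delta_0\bn{W(0)}\big)+C\gamma^{-1/2}\big(\|F\|+K\|W\|\big),
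\]
and \eqref{goal} follows from \eqref{int}.

From now on $\chi$ belongs to a bad set. Choose a cutoff $\tilde\chi$ of degree $0$, supported in that set, with $\tilde\chi\chi=\chi$. Extend $\omega_m$, $\Pi_m$ and $\sE$ to all $\zeta$ by multiplying them by a further real cutoff, equal to $1$ on the support of $\tilde\chi$. The commutator bounds used below are those of Lemma \ref{comm}.

\textbf{2. Outgoing modes.} Put $w_n=\chi\Pi_nW$ and $\Gamma_m=\tilde\chi\Pi_mJ$. Since $\sum_nw_n=\chi W$,
\begin{equation}\label{wm}
(\partial_d-i\omega_m)w_m+\Gamma_m\sum_ncw_n=\chi\Pi_mF-\Gamma_m[\chi,c]W .
\end{equation}
For $m\in\cO$ we remove the terms with $n\ne m$ by setting
\[
\tilde w_m=w_m+\sum_{n\ne m}\frac{\Gamma_m}{i(\omega_n-\omega_m)}\,(cw_n).
\]
The multipliers in this sum are $O(\Lambda^{-1})$. Therefore $\Lambda(\tilde w_m-w_m)$ is bounded by $C_K\|W\|$ in $L^2(\Omega)$, and its trace is bounded by $C_K\bn{W(0)}$. Next,
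\[
(\partial_d-i\omega_m)(cw_n)=i(\omega_n-\omega_m)(cw_n)+(\partial_dc)w_n+[c,i\omega_n]w_n+c\,(\partial_d-i\omega_n)w_n .
\]
The first term produces exactly the required cancellation in \eqref{wm}. The other three have $L^2$ norm at most $C_K(\|F\|+\|W\|)$. It follows that
\[
(\partial_d-i\omega_m)\tilde w_m=-\Gamma_mcw_m+F_m,\qquad \|\Lambda F_m\|\le C_K\big(\|\Lambda F\|+\|W\|\big)\le C_K\gamma^{1/2}Z .
\]
Moreover $\|\Lambda\Gamma_mcw_m\|\le C_K\|\Lambda w_m\|\le C_K(\|\Lambda\tilde w_m\|+\|W\|)$. The spectrum of $\tilde w_m$ lies in the support of $\tilde\chi$, so \eqref{out} applies to $\Lambda\tilde w_m$. For large $\gamma$ the term $\|\Lambda\tilde w_m\|$ is absorbed, and we get $\bn{\Lambda\tilde w_m(0)}\le C_KZ$. Hence
\begin{equation}\label{gain}
\bn{\Lambda w_m(0)}\le C_KZ\qquad(m\in\cO).
\end{equation}

\textbf{3. The boundary equation.} Write $\sum_{n\in\cI}w_n(0)=\sE h$, where the $\C^p$-valued function $h$ has its spectrum in the support of $\chi$. Then $\bn h\le C\bn{W(0)}$. With $\cM=(B+Jb)\sE$, the boundary condition gives
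\[
\cM h=\chi g+J[b,\chi]W(0)-(B+Jb)\sum_{m\in\cO}w_m(0).
\]
So $\bn{\Lambda\cM h}\le C_KZ$ by \eqref{gain}.

The entries of $\cM$ are sums of products of admissible multipliers and entries of $b$. By Lemma \ref{comm}(c), the factors in such products may be reordered, up to errors that gain a factor $\Lambda^{-1}$. We can therefore apply the adjugate matrix of $\cM$ and use Cramer's rule. Writing the multipliers on the left, we find
\begin{equation}\label{cramer}
\Big\langle\Lambda\Big(\Delta+\sum_\nu\fm_\nu\,b^\nu\Big)h\Big\rangle\le C_KZ .
\end{equation}
The operator in parentheses is the expansion of $\det\big((B+Jb)\sE\big)$. The $b^\nu$ are finitely many nonconstant monomials in the entries of $b$. Each $\fm_\nu$ is a power of $J$ times a real polynomial in the entries of $\sE$. Since $\sE$ is real for $\gamma=0$, we have $|\Lambda\,\im\fm_\nu|\le C\gamma$.

Pair the function in \eqref{cramer} with $h$ and take the imaginary part. By Lemma \ref{lop}(a), $|\im(\Lambda\Delta h,h)|\ge c_0\gamma\bn h^2$. The operators $\Lambda\,\re\fm_\nu$ and $b^\nu$ are self-adjoint, so
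\[
|\im(\Lambda\fm_\nu b^\nu h,h)|\le\tfrac12\big|\big([\Lambda\,\re\fm_\nu,b^\nu]h,h\big)\big|+C\gamma\delta_0\bn h^2\le(C_K+C\gamma\delta_0)\bn h^2 .
\]
If $\delta_0$ is small, independently of $K$, and $\gamma$ is large, we obtain $\gamma\bn h\le C_KZ$. Together with \eqref{gain}, this proves \eqref{goal}.

\textbf{4. Conclusion.} Sum \eqref{goal} over the partition. Absorb the terms $\bn{W(0)}$ on the right by taking $\delta_0$ small and then $\gamma$ large. This bounds $\bn{W(0)}$ by the right side of \eqref{est}, and \eqref{int} bounds $\|W\|$.
\end{proof}

Sup norms in $x_d$ are controlled by an identity in which the singular term drops out.

\begin{lem}\label{sup}
If $\|W\|_1+\|\partial_dW\|<\infty$, then
\[
\sup_{x_d}\bn{W(x_d)}^2\le C\,\|W\|\,\|(\partial_d-\eps^{-1}\Theta\partial_\theta)W\| .
\]
\end{lem}

\begin{proof}
The operator $\uomega_m\partial_\theta$ is skew-adjoint, and $P_m\Theta=\uomega_mP_m$. Hence
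\[
\partial_d\bn{P_mW}^2=2\,\re\big(P_m(\partial_d-\eps^{-1}\Theta\partial_\theta)W,P_mW\big).
\]
Integrate from $x_d$ to $\infty$ and sum over $m$.
\end{proof}

\subsection{Causality}

For $0\le\mu\le1$ define $\cT_\mu(\zeta):H^1(\R_+)\to L^2(\R_+)\times\C^p$ by
\[
\cT_\mu(\zeta)w=\big(w'-\cA(\zeta)w+\mu D_0w,\ Bw(0)\big).
\]
When $\gamma>0$, the map $\cT_0(\zeta)$ is an isomorphism, by Proposition \ref{kreiss}(a) and Assumption \ref{A3}.

\begin{lem}\label{causal}
Let $b,c$ satisfy \eqref{hyp} for some $K$. Suppose that $\bL U+cU=0$ and $(B+b)U(0)=0$ in $t<t_1$, and that $e^{-\gamma t}U\in L^2(\R_+;H^2(b\Omega_{t_1}))$ for some $\gamma$. Then $U=0$ in $t<t_1$ in each of the following cases:

(a) $U$ vanishes for all sufficiently negative $t$;

(b) $b=0$, $c=D_0$ and $\gamma\ge\gamma_0(K)$.
\end{lem}

\begin{proof}
Let $t_2<t_1$. Choose a smooth $\varrho(t)$ that equals $1$ for $t\le t_2$ and is supported in $t<t_1$. Then $\varrho U$ solves the same problem on all of $\Omega$, with interior source $F=\varrho'A_0U$ supported in $t_2\le t\le t_1$. It suffices to show that $U=0$ for $t<t_2$.

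In case (a), we can apply \eqref{est} with $J=I$ to $e^{-\gamma t}\varrho U$ for every large $\gamma$. We get $\|e^{-\gamma t}\varrho U\|\le C'e^{-\gamma t_2}$, with $C'$ independent of $\gamma$. Now let $\gamma\to\infty$.

In case (b), apply \eqref{est} with $b=0$, $c=\mu D_0$ and $J=I$ to functions $\varphi(x')w(x_d)$, with $\hat\varphi$ concentrating at a point. This gives $|w|_{L^2}\le C|\zeta|\,|\cT_\mu(\zeta)w|$ for all $\mu\in[0,1]$ and all $\zeta$ with $\gamma\ge\gamma_0(K)$. The equation then bounds $w'$ as well. By the method of continuity, $\cT_1(\zeta)$ is invertible. Its inverse is holomorphic in $\tau-i\gamma$, with norm $O(|\zeta|)$ as a map into $L^2$. The Fourier--Laplace transform of $\varrho U$ is $\cT_1^{-1}(\hat F,0)$. By the Paley--Wiener theorem, $\varrho U$ is supported in $t\ge t_2$.
\end{proof}

\subsection{Nonlinear estimates without loss}\label{nonlinear}

Set $K=|D_0|+1$ and fix $\gamma\ge\gamma_0(K)$. We take $\gamma$ so large that also $\gamma+\kappa_0\ge1$ and that \eqref{decay} below holds. These conditions involve only $L$, $B$, $D_0$ and $\beta$. \emph{From now on, constants may depend on $\gamma$, $T$ and $s$, but not on $\eps$ or $R$ unless this is indicated.}

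Extend $G$ to $b\Omega$ with support in $0\le t\le T+1$ and with comparable norm. Choose a real $\rho\in C_c^\infty(\R)$ equal to $1$ on $[0,T]$. Put $g=e^{-\gamma t}G$ and $r=e^{\gamma t}\rho$, and define $\cQ,\cQ_b$ by
\[
D(\eps rv)v=D_0v+\eps\cQ(t,v),\qquad\psi(\eps rv)v=Bv+\eps\cQ_b(t,v).
\]
For bounded $v$, these functions and all their derivatives are bounded uniformly in $\eps$. They vanish to second order at $v=0$, and
\begin{equation}\label{quad}
\cQ=rQ(v,v)+O(\eps|v|^3),\qquad \cQ_b=rQ_b(v,v)+O(\eps|v|^3).
\end{equation}
For $0\le\mu\le1$ we study the following problem on all of $\Omega$:
\begin{equation}\label{trunc}
\begin{split}
&(\partial_d-\cA)V+J\big(D_0V+\eps\cQ(t,V)\big)=0,\\
&BV(0)+\eps J\cQ_b(t,V(0))=\mu\,\eps Jg .
\end{split}
\end{equation}
When $J=I$ and $\mu=1$, it says that $U=e^{\gamma t}V$ solves the first two equations of \eqref{sing}, with $\eps\rho U$ as the argument of $D$ and $\psi$.

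Two pairs of coefficients will occur. The first writes \eqref{trunc} itself in the form \eqref{lin}, and the second gives its linearization:
\begin{align}
b&=\psi(\eps rV(0))-B,& c&=D(\eps rV),\label{pair1}\\
b&=\eps\,\partial_v\cQ_b(t,V(0)),& c&=D_0+\eps\,\partial_v\cQ(t,V).\label{pair2}
\end{align}
We measure $V$ by
\[
\tn V=\|V\|_s+\sup_{x_d}\bn{V(x_d)}_{s-1}+\bn{V(0)}_s .
\]
Let $\bX_R$ be the space of real $V\in H^1(\R_+;L^2(b\Omega))$ with tangential spectrum in $\{|\xi|\le R\}$. On $\bX_R$, the norm $\tn\cdot$ is continuous.

\begin{prop}\label{apriori}
There are $\delta>0$ and $C_1$ such that every solution of \eqref{trunc} with $\tn V\le\delta$ has the following properties.

(a) The pairs \eqref{pair1} and \eqref{pair2} satisfy \eqref{hyp}, and $|b|_{L^\infty}\le\delta_0/2$.

(b) If $J=J_R$ and $V\in\bX_R$, then $\tn V\le C_1\bn g_{s+1}$.
\end{prop}

\begin{proof}
\textbf{1. The coefficients.} For both pairs, $b$ and $c(x_d)-D_0$ are $O(\eps\delta)$ in $H^{s-1}$. By \eqref{wiener}, they are $O(\delta)$ in $\bW$. The equation gives $\eps\bn{\partial_dV(x_d)}_{s-2}\le C\delta$, so $|\partial_dc|_{L^\infty}\le C\delta$. This proves (a) for small $\delta$.

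\textbf{2. The remainders.} For $1\le|\alpha|\le s$ put
\[
F_\alpha=\partial^\alpha\big(\cQ(t,V)\big)-\partial_v\cQ(t,V)\,\partial^\alpha V,
\]
and define $F^b_\alpha$ in the same way from $\cQ_b$ and $V(0)$. We claim that, for each $x_d$,
\begin{equation}\label{rem}
\bn{F_\alpha(x_d)}_1\le C\delta\bn{V(x_d)}_s,\qquad\bn{F^b_\alpha}_1\le C\delta\bn{V(0)}_s .
\end{equation}
No derivative of $V$ of order $|\alpha|$ appears in $F_\alpha$. So $F_\alpha$ and its first tangential derivatives are sums of terms
\[
(\partial_t^j\partial_v^n\cQ)(t,V)\,(\partial^{\alpha_1}V,\dots,\partial^{\alpha_n}V),\qquad 1\le|\alpha_i|\le s,\quad\sum_i|\alpha_i|\le s+1 .
\]
For $n=0$ such a term is $O(|V|^2)$, and for $n=1$ it is $O(|V|\,|\partial^{\alpha_1}V|)$. For $n\ge2$ it is bounded by a product of $n$ derivatives of $\nabla V$ of total order at most $s-1$, where $\nabla=\nabla_{x',\theta}$. By the Gagliardo--Nirenberg inequality, its $L^2$ norm is then at most $C|\nabla V|_{L^\infty}^{n-1}\bn V_s$. Since $|V|+|\nabla V|\le C\delta$, the claim follows for $F_\alpha$. The proof for $F_\alpha^b$ is identical.

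\textbf{3. Closing the estimate.} The function $V$ solves \eqref{lin} with coefficients \eqref{pair1} and data $(0,\mu\eps Jg)$. For $1\le|\alpha|\le s$, the function $\partial^\alpha V$ solves \eqref{lin} with coefficients \eqref{pair2} and data
\[
\big(-\eps JF_\alpha,\ \ \eps J(\mu\,\partial^\alpha g-F^b_\alpha)\big).
\]
All these data carry a factor $\eps$. Thus \eqref{est}, \eqref{cost} and \eqref{rem} give
\[
\|V\|_s+\bn{V(0)}_s\le C\bn g_{s+1}+C\delta\tn V .
\]
The equation also gives $\|(\partial_d-\eps^{-1}\Theta\partial_\theta)V\|_{s-1}\le C\|V\|_s$. By Lemma \ref{sup}, applied to $\partial^\alpha V$ with $|\alpha|\le s-1$, we have $\sup\bn{V(x_d)}_{s-1}\le C\|V\|_s$. Part (b) follows for small $\delta$.
\end{proof}

\subsection{Existence and uniqueness}\label{existence}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Fix $\eps$, and assume that $C_1\bn g_{s+1}\le\delta/2$.

\textbf{1. The truncated problem.} Take $J=J_R$. Let $\bY_R$ be the space of real pairs in $L^2(\Omega)\times L^2(b\Omega)$ with spectrum in $\{|\xi|\le R\}$. Since $\bX_R\subset L^2\cap L^\infty$, the left sides of \eqref{trunc} define a smooth map $\cP:\bX_R\to\bY_R$.

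Let $V\in\bX_R$ solve \eqref{trunc} with $\tn V\le\delta$. The derivative $\cP'(V)$ is the operator in \eqref{lin} with coefficients \eqref{pair2}. Replace these by $(\mu'b,\mu'c)$, where $0\le\mu'\le1$. By \eqref{est}, the resulting operators $\bX_R\to\bY_R$ are bounded below by a positive constant that depends only on $R$ and $\eps$. For $\mu'=0$ the operator is invertible, because $\cT_0(\zeta)^{-1}$ is bounded on $\{|\xi|\le R\}$. The method of continuity shows that $\cP'(V)$ is invertible, and that its inverse is bounded independently of $V$.

Now solve the ordinary differential equation
\[
\frac{dV}{d\mu}=\cP'(V)^{-1}(0,\eps Jg),\qquad V|_{\mu=0}=0,
\]
in the open subset of $\bX_R$ where $\tn V<\delta$ and $\cP'(V)$ is invertible. Its solution satisfies \eqref{trunc}. Hence, as long as it exists and $\mu\le1$, we have $\tn V\le\delta/2$ and $dV/d\mu$ is bounded. At an endpoint $\mu\le1$, the solution therefore has a limit. This limit solves \eqref{trunc} with $\tn V\le\delta/2$, so it lies in the same open set. Thus the solution reaches $\mu=1$. Call its value there $V^R$.

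\textbf{2. Removing the truncation.} We have $\tn{V^R}\le C_1\bn g_{s+1}$. For fixed $\eps$, the equation bounds $\partial_dV^R$ in $L^2H^{s-1}$. Along a sequence $R\to\infty$, the $V^R$ converge weakly in $L^2H^s\cap H^1(\R_+;H^{s-1})$, and locally uniformly by Ascoli's theorem. The nonlinear terms then converge weakly in $L^2$, and the self-adjoint operators $J_R$ tend strongly to $I$. So the limit $V_\eps$ solves \eqref{trunc} with $J=I$ and $\mu=1$. It is continuous in $x_d$ with values in $H^{s-1}$, and
\begin{equation}\label{bound}
\tn{V_\eps}\le C_1\bn g_{s+1}.
\end{equation}

\textbf{3. Vanishing in the past.} Let $U_\eps=e^{\gamma t}V_\eps$. To the left of the support of $\rho$, it solves the homogeneous problem with $b=0$ and $c=D_0$. It vanishes there by Lemma \ref{causal}(b). By Lemma \ref{causal}(a), with coefficients \eqref{pair1}, it vanishes for all $t<0$. Hence $\rho U_\eps=U_\eps$ for $t\le T$, and $U_\eps$ solves \eqref{sing} on $\Omega_T$. The bound in $E^{s-1}(\Omega_T)$ follows from \eqref{bound}. The equation and Sobolev embedding show that $U_\eps$ is $C^1$, so $u_\eps$ solves \eqref{pb}.

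\textbf{4. Uniqueness.} Let $U_\eps+W\in E^{s-1}(\Omega_T)$ be another solution, not assumed small. Suppose that $W\ne0$, and let $t_0\in[0,T)$ be the largest time up to which $W$ vanishes. Put $f(v)=D(v)v$ and $f_b(v)=\psi(v)v$. Then $\bL W+cW=0$ and $(B+b)W(0)=0$, with
\[
c=\int_0^1f'(\eps U_\eps+\mu\eps W)\,d\mu,\qquad b=\int_0^1f_b'(\eps U_\eps+\mu\eps W)\big|_{x_d=0}\,d\mu-B .
\]
Proposition \ref{apriori}(a) gives $|f_b'(\eps U_\eps(0))-B|\le\delta_0/2$, and $\partial_tW$ is bounded. So $|b|\le\delta_0$ for $t\le t_2$, for some $t_2\in(t_0,T)$.

Choose $t_1\in(t_0,t_2)$. Multiply $b$ and $c-D_0$ by a cutoff in $t$ with values in $[0,1]$, equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_2$. The new coefficients satisfy \eqref{hyp} with some finite constant in place of $K$, by \eqref{wiener} and the equations for the two solutions. Lemma \ref{causal}(a) gives $W=0$ for $t<t_1$, which contradicts the choice of $t_0$.
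\end{proof}

\section{Profile equations}\label{profile}

\subsection{Decoupling the modes}

The function $V=V_\eps$ constructed above satisfies
\begin{equation}\label{eqV}
\partial_dV=\eps^{-1}\Theta\partial_\theta V+\cK V-\eps\cQ(t,V),\qquad BV(0)=\eps\big(g-\cQ_b(t,V(0))\big),
\end{equation}
where $\cK=-\sum_{j=0}^{d-1}A_j\partial_j-\gamma A_0-D_0$. Put $\cK_m=P_m\cK P_m$. By \eqref{lax}, the operator $S_m(z)=e^{z\cK_m}P_m$ is a translation followed by a matrix:
\[
(S_m(z)v)(x')=e^{z(\gamma\partial_\tau\omega_m(\beta)-P_mD_0P_m)}P_m\,v\big(x'+z\nabla\omega_m(\beta)\big).
\]
The last condition imposed on $\gamma$ in section \ref{nonlinear} is that
\begin{equation}\label{decay}
\big|e^{z(\gamma\partial_\tau\omega_m(\beta)-P_mD_0P_m)}\big|\le e^{-|z|}
\quad\text{for }z\ge0,\ m\in\cI,\quad\text{and for }z\le0,\ m\in\cO .
\end{equation}
For these $z$, the operator $S_m(z)$ has norm at most $Ce^{-|z|}$ on $L^\infty$ and on every $H^j$. It also preserves the property of vanishing for $t<0$.

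Let $S^\eps_m(z)$ be $S_m(z)$ composed with the shift $\theta\mapsto\theta+\uomega_mz/\eps$. A scalar function $h$ on $b\Omega$ radiates the wave
\[
\cV_\eps[h]=\sum_{n\in\cI}S^\eps_n(x_d)(he),\qquad\text{and}\qquad\|\cV_\eps[h]\|_j\le C\bn h_j .
\]
Write $V=\underline V+V^*$, where $\underline V$ is the mean in $\theta$. On functions of mean zero, $\partial_\theta^{-1}$ denotes the primitive of mean zero. We define the amplitude of the exact solution by
\[
h_\eps=e\cdot V^*(0).
\]
It is real, has mean zero, and vanishes for $t<0$. By \eqref{bound}, $\bn{h_\eps}_s\le C_1\bn g_{s+1}$.

\begin{prop}\label{structure}
We have $\|V_\eps-\cV_\eps[h_\eps]\|_{s-2}+\bn{V_\eps(0)-h_\eps e}_{s-2}\le C\eps$.
\end{prop}

\begin{proof}
In this proof, $O(\eps)$ refers to the norms $\|\cdot\|_{s-2}$ and $\bn\cdot_{s-2}$.

\textbf{1. The mean.} The function $\underline V$ solves \eqref{lin} with $J=I$, $b=0$ and $c=D_0$. Its data are of size $\eps$ in $L^2H^s\times H^s$ and do not depend on $\theta$, so $\Lambda$ costs no factor $1/\eps$. Applying \eqref{est} to the derivatives of order at most $s-2$, we find that $\underline V$ and $\underline V(0)$ are $O(\eps)$.

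\textbf{2. A change of unknown.} Set
\begin{equation}\label{defY}
\cR=\sum_{m\ne n}\frac{P_m\cK P_n}{\uomega_m-\uomega_n},\qquad Y=V^*+\eps\cR\,\partial_\theta^{-1}V^*,\qquad \cK^\flat=\sum_m\cK_m .
\end{equation}
Then $Y-V^*$ and its trace are $O(\eps)$. Since $[\Theta,\cR]=\cK-\cK^\flat$, substitution in \eqref{eqV} gives
\[
\big(\partial_d-\eps^{-1}\Theta\partial_\theta-\cK^\flat\big)Y=\eps\cF,
\]
where
\begin{equation}\label{defF}
\cF=(\cR\cK-\cK^\flat\cR)\,\partial_\theta^{-1}V^*-(I+\eps\cR\,\partial_\theta^{-1})\,\cQ(t,V)^* .
\end{equation}
The operator $\cR\cK-\cK^\flat\cR$ has order two, so $\|\cF\|_{s-2}\le C$. The equations for the components $P_mY$ are decoupled. Since $Y$ is bounded in $x_d$, Duhamel's formula gives
\begin{align}
P_nY(x_d)&=S_n^\eps(x_d)Y(0)+\eps\int_0^{x_d}S_n^\eps(x_d-z)\cF(z)\,dz&&(n\in\cI),\label{duh1}\\
P_mY(x_d)&=-\eps\int_{x_d}^\infty S_m^\eps(x_d-z)\cF(z)\,dz&&(m\in\cO).\label{duh2}
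\end{align}
By \eqref{decay}, these integrals and their traces are bounded in $L^2H^{s-2}$ and $H^{s-2}$, respectively.

\textbf{3. Polarization.} By \eqref{duh2}, $P_\cO V^*$ and $P_\cO V^*(0)$ are $O(\eps)$. By \eqref{eqV}, so is $BV^*(0)$. The common kernel of $B$ and $P_\cO$ is the line spanned by $e$. Hence $V^*(0)=h_\eps e+O(\eps)$. Inserting this in \eqref{duh1} completes the proof.
\end{proof}

\subsection{The amplitude equation}

Let $h=\sum h_ke^{ik\theta}$ and $\tilde h=\sum\tilde h_ke^{ik\theta}$ have mean zero. For $m\in\cO$, $n,n'\in\cI$ and $z\ge0$, put
\[
\Phi_{kk'}(z)=\ell B\,S_m(-z)\Big[r\,Q\big(S_n(z)(h_ke),\,S_{n'}(z)(\tilde h_{k'}e)\big)\Big],
\]
where the indices $m,n,n'$ are suppressed on the left. The resonant interaction is
\[
\cB(h,\tilde h)=\sum_{m,n,n'}\ \sum_{(k,k')\in\cC_{mnn'}}i(k+k')\,e^{i(k+k')\theta}\int_0^\infty\Phi_{kk'}(z)\,dz .
\]

\begin{lem}\label{bilinear}
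We have $\bn{\cB(h,\tilde h)}+\bn{\cB(\tilde h,h)}\le C\bn h_s\bn{\tilde h}$.
\end{lem}

\begin{proof}
A pair in $\cC_{mnn'}$ is a zero of
\begin{equation}\label{phase}
\varphi_{kk'}=k(\uomega_n-\uomega_m)+k'(\uomega_{n'}-\uomega_m).
\end{equation}
Both differences are nonzero. So each of $k,k'$ determines the other, and $|k+k'|\le C\min(|k|,|k'|)$. By \eqref{decay}, the $L^2(\R^d)$ norm of $\Phi_{kk'}(z)$ is at most $Ce^{-z}|h_k|_{L^\infty}|\tilde h_{k'}|_{L^2}$. Therefore
\[
\bn{\cB(h,\tilde h)}\le C\sum_k|k|\,|h_k|_{L^\infty}\,\bn{\tilde h}\le C\bn h_s\bn{\tilde h}.
\]
Exchanging the roles of the two factors gives the other bound.
\end{proof}

\begin{prop}\label{amplitude}
The amplitude $h_\eps$ satisfies
\begin{equation}\label{amp}
(\cX+\gamma)h_\eps+\kappa_1r\,\partial_\theta(h_\eps^2)+\cB(h_\eps,h_\eps)=\ell\,\partial_\theta g+\mathcal E_\eps,
\end{equation}
where $\mathcal E_\eps\to0$ in $H^{-1}(b\Omega)$ as $\eps\to0$.
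\end{prop}

\begin{proof}
Here $O(\eps)$ and $o(1)$ refer to $L^2$ norms. Note that $s\ge4$.

\textbf{1. The solvability condition.} Apply $\eps^{-1}\ell$ to the oscillating part of the boundary condition in \eqref{eqV}. By \eqref{quad} and Proposition \ref{structure},
\[
\eps^{-1}\ell BV^*(0)=\ell g^*-\kappa_1r\,(h_\eps^2)^*+O(\eps).
\]
On the left we use $\ell B=\ell BP_\cO$ and \eqref{defY}:
\[
\eps^{-1}\ell BV^*(0)=\eps^{-1}\ell BP_\cO Y(0)-\ell BP_\cO\cR\,\partial_\theta^{-1}V^*(0).
\]
By \eqref{defX} and \eqref{formX}, $-\ell BP_\cO\cR(he)=(\cX+\gamma)h$ for scalar $h$. With \eqref{duh2} and Proposition \ref{structure}, we obtain
\begin{equation}\label{pre}
(\cX+\gamma)\partial_\theta^{-1}h_\eps+\kappa_1r\,(h_\eps^2)^*-\sum_{m\in\cO}\ell B\int_0^\infty S_m^\eps(-z)\cF(z)\,dz=\ell g^*+O(\eps).
\end{equation}
Put $\cV=\cV_\eps[h_\eps]$. Both $V$ and $\cV$ are bounded in $L^\infty$, and $\|V-\cV\|_2\le C\eps$. So \eqref{defF} and \eqref{quad} give
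\begin{equation}\label{Fapp}
\cF=(\cR\cK-\cK^\flat\cR)\,\partial_\theta^{-1}\cV-r\,Q(\cV,\cV)^*+O(\eps).
\end{equation}

\textbf{2. The linear term.} Insert the first term of \eqref{Fapp} in the integral in \eqref{pre}. Its $k$-th Fourier coefficient is a sum over $n\in\cI$ of the integrals
\[
\frac1{ik}\int_0^\infty e^{ik(\uomega_n-\uomega_m)z/\eps}\,S_m(-z)(\cR\cK-\cK^\flat\cR)S_n(z)(h_{\eps,k}e)\,dz .
\]
Since $\uomega_n\neq\uomega_m$, one integration by parts bounds each of them in $L^2(\R^d)$ by $C\eps|h_{\eps,k}|_{H^3}$. By Plancherel's theorem, the total contribution is $O(\eps)$.

\textbf{3. The quadratic term.} The second term of \eqref{Fapp} contributes
\[
\sum_{m,n,n'}\ \sum_{kk'(k+k')\ne0}e^{i(k+k')\theta}\int_0^\infty e^{i\varphi_{kk'}z/\eps}\,\Phi_{kk'}(z)\,dz
\]
to the left side of \eqref{pre}. Here $h=\tilde h=h_\eps$, and $\varphi_{kk'}$ is given by \eqref{phase}. The terms with $\varphi_{kk'}=0$ add up to $\partial_\theta^{-1}\cB(h_\eps,h_\eps)$. For the others we use that $H^{s-2}(\R^d)$ is an algebra:
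\[
|\Phi_{kk'}(z)|_{L^2}+|\partial_z\Phi_{kk'}(z)|_{L^2}\le Ce^{-z}|h_{\eps,k}|_{H^{s-2}}|h_{\eps,k'}|_{H^{s-2}}\le Ce^{-z}(kk')^{-2}.
\]
Estimating each integral both directly and after an integration by parts, we bound their sum by
\[
C\sum_{m,n,n'}\ \sum_{kk'\neq0,\ \varphi_{kk'}\ne0}(kk')^{-2}\min\Big(1,\frac\eps{|\varphi_{kk'}|}\Big).
\]
This is $o(1)$ by dominated convergence, however small the nonzero divisors $\varphi_{kk'}$ may be. Applying $\partial_\theta$ to \eqref{pre} now gives \eqref{amp}.
\end{proof}

\section{Error analysis}\label{error}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\textbf{1. The amplitudes converge.} Let $w=h_\eps-h_{\eps'}$. Subtracting the two equations \eqref{amp}, we get
\[
(\cX+\gamma)w+\kappa_1r\,\partial_\theta\big((h_\eps+h_{\eps'})w\big)+\cB(h_\eps,w)+\cB(w,h_{\eps'})=\mathcal E_\eps-\mathcal E_{\eps'} .
\]
Pair this equation with $w$. By \eqref{formX}, the first term gives $(\gamma+\kappa_0)\bn w^2\ge\bn w^2$. After an integration by parts in $\theta$, the second gives
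\[
\tfrac12\kappa_1\int r\,\partial_\theta(h_\eps+h_{\eps'})\,w^2 .
\]
Lemma \ref{bilinear} applies to the two remaining terms. Since $w$ is bounded in $H^1$, we conclude that
\[
\bn w^2\le C\bn g_{s+1}\bn w^2+C\big(\bn{\mathcal E_\eps}_{-1}+\bn{\mathcal E_{\eps'}}_{-1}\big).
\]
Our last smallness condition on $G$ is $C\bn g_{s+1}\le\frac12$. Then $(h_\eps)$ is Cauchy in $L^2$ as $\eps\to0$. Being bounded in $H^s$, it converges in $H^{s-1}$ to some $h\in H^s$. The limit is real, has mean zero, and vanishes for $t<0$. By Lemma \ref{bilinear}, it solves \eqref{amp} with no error term.

\textbf{2. The profiles.} Define
\[
a=e^{\gamma t}h,\qquad\sigma_n=e^{\gamma t}S_n(x_d)(he)\quad(n\in\cI).
\]
Since $\partial_d^jS_n=\cK_n^jS_n$, the decay \eqref{decay} shows that $\sigma_n\in H^s(\Omega_T)$. These functions are real, have mean zero, take values in the range of $P_n$, and vanish for $t<0$. They satisfy \eqref{prof}(a).

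For $m\in\cO$, let $f_m$ denote $\rho\,e^{-\gamma t}$ times the right side of \eqref{prof}(b). The series converges in $L^2(\Omega)$, as in the proof of Lemma \ref{bilinear}. Put
\[
\tau_m=-e^{\gamma t}\int_{x_d}^\infty S_m(x_d-z)f_m(z)\,dz .
\]
Then $\tau_m$ vanishes for $t<0$ and solves \eqref{prof}(b) for $t<T$. Moreover,
\[
\partial_\theta\sum_{m\in\cO}\ell B\tau_m(0)=e^{\gamma t}\cB(h,h).
\]
So the equation for $h$, multiplied by $e^{\gamma t}$, is \eqref{prof}(c) for $t<T$.

\textbf{3. Convergence.} Let $W_\eps=V_\eps-\cV_\eps[h]$. Proposition \ref{structure} and step 1 give
\[
\|W_\eps\|_{s-2}\le C\eps+C\bn{h_\eps-h}_{s-2}\to0 .
\]
Since $\|W_\eps\|_s$ is bounded, interpolation gives $\|W_\eps\|_{s-1}\to0$. By \eqref{eqV} and the definition of $\cV_\eps$, the function $(\partial_d-\eps^{-1}\Theta\partial_\theta)W_\eps$ is bounded in $L^2H^{s-1}$. Lemma \ref{sup} then yields $\sup_{x_d}\bn{W_\eps(x_d)}_{s-1}\to0$. Finally,
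\[
e^{\gamma t}W_\eps=U_\eps-\sum_{n\in\cI}\sigma_n\Big(x,\theta+\frac{\uomega_nx_d}\eps\Big),
\]
and $e^{\gamma t}$ is bounded, with all its derivatives, for $t\le T$. This proves convergence in $E^{s-2}(\Omega_T)$, hence in $L^\infty(\Omega_T)$. Setting $\theta=\beta\cdot x'/\eps$ gives the last assertion of the theorem.
\end{proof}

\appendix
\section{Commutators with Fourier multipliers}\label{calc}

We use Notations \ref{nota}. Since $\zeta$ is an affine function of $\xi$, every smooth function of $\zeta$ that is homogeneous of degree one, such as $\Lambda$, is Lipschitz in $\xi$. The Lipschitz constant does not depend on $\eps$ or $\gamma$. Call a scalar multiplier $\fm$ \emph{admissible} if
\[
|\fm(\xi)|\le C,\qquad\Lambda(\xi)\,|\fm(\xi)-\fm(\tilde\xi)|\le C|\xi-\tilde\xi|\qquad\text{for all }\xi,\tilde\xi,
\]
uniformly in $\eps$, $\gamma$ and $R$. Sums, products and real parts of admissible multipliers are admissible. If $\fm$ is admissible, then $\Lambda\fm$ is Lipschitz.

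Smooth functions of $\zeta$ that are homogeneous of degree zero are admissible, because
\[
|\zeta|\,\Big|\frac\zeta{|\zeta|}-\frac{\tilde\zeta}{|\tilde\zeta|}\Big|\le2|\zeta-\tilde\zeta| .
\]
The cutoff $J_R$ is admissible too. If $|\xi|\le2R$, then $\Lambda(\xi)\le CR$, while $|\nabla J_R|\le C/R$. If $|\xi|>2R$, then either $J_R(\xi)=J_R(\tilde\xi)=0$ or $|\xi-\tilde\xi|\ge|\xi|/2\ge\Lambda(\xi)/C$.

The following lemma is the elementary case of Calder\'on's commutator estimate \cite{Cal}, in which the gradient of the coefficient has an integrable Fourier transform. For matrix coefficients it is applied entry by entry.

\begin{lem}\label{comm}
Let $c\in\bW$.

(a) If the scalar multiplier $\fm$ is Lipschitz in $\xi$, then $\bn{[\fm,c]u}\le C|c|_\bW\bn u$. In particular, $\bn{\Lambda cu}\le C|c|_\bW\bn{\Lambda u}$.

(b) If $\fm$ is admissible, then $\bn{\Lambda[\fm,c]u}\le C|c|_\bW\bn u$.

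(c) Let $\mathcal N$ be a product of a fixed number of admissible multipliers and scalar functions of $\bW$-norm at most $K$. Let $\mathcal N'$ be the product of the same factors in another order. Then
\[
\bn{\Lambda\mathcal Nu}\le C_K\bn{\Lambda u},\qquad\bn{\Lambda(\mathcal N-\mathcal N')u}\le C_K\bn u .
\]
\end{lem}

\begin{proof}
On the Fourier side, $[\fm,c]$ has kernel $(\fm(\xi)-\fm(\tilde\xi))\,\hat c(\xi'-\tilde\xi',k-\tilde k)$. In case (a), this is bounded by $C|\xi-\tilde\xi|\,|\hat c(\xi'-\tilde\xi',k-\tilde k)|$. In case (b), the same bound holds after multiplication by $\Lambda(\xi)$. Young's inequality gives both commutator estimates. The second statement in (a) follows by taking $\fm=\Lambda$.

For (c), each factor is bounded for both norms $\bn u$ and $\bn{\Lambda u}$. Exchanging two adjacent factors produces either no error or a commutator of the type in (b).
\end{proof}

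\end{document}
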